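# Locking and reversal of the front speed in cellular flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study reaction fronts in a steady cellular flow of intensity $U$, for the Arrhenius law and other production terms with $f'(0)=0$. For large Péclet number $Pe$ and Damköhler number $Da\ll Pe$, we prove that the front speed is asymptotic to $\pi U/\ln(Pe/Da)$ exactly when the limit of $\frac12 Da\ln Pe$ is at least a constant $g_*$. This constant is the threshold of an explicit integral map. For analytic production terms the speed leaves this law with infinite slope. Consequently, in large cells, stronger stirring can slow an Arrhenius front down.

**A front crosses an array of vortices by travelling along their boundaries, and it loses most of its time at the stagnation points. Those delays are also what allow diluted products to react again. If the reaction makes up for the dilution, the front advances by one cell for every two stagnation points, whatever the details of the chemistry. We find the stirring intensity at which this locking ends, and we show that the speed drops immediately beyond it.**

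## I. Introduction

The fraction $\theta\in[0,1]$ of burnt material in a prescribed flow obeys
$$\partial_t\theta+\mathbf u\cdot\nabla\theta=D\Delta\theta+\tau^{-1}f(\theta).\tag{1}$$
We take the flow studied by Abel, Cencini, Vergni and Vulpiani [1], with streamfunction $U\ell\sin(x/\ell)\sin(y/\ell)$. Initially $\theta=1$ for $x<0$ and $\theta=0$ for $x>0$. The front speed $v_{\rm f}$ is the infimum of the numbers $c$ such that $\sup_{x\ge ct}\theta\to0$ as $t\to\infty$. For the usual reactions this is the minimal speed of pulsating fronts [2], although we shall not need that fact. We set
$$Pe=U\ell/D,\qquad Da=\ell/(U\tau),\qquad M=Pe\,Da=\ell^2/(D\tau).$$
The first two numbers differ by a factor $2\pi$ from those of Ref. [1]. The third does not depend on $U$.

Throughout, $f\ge0$ has Lipschitz constant $K$, vanishes at $0$ and $1$, and is not identically zero.

- We call $f$ *degenerate* if $f>0$ on $(0,1)$ and $f(\theta)/\theta\to0$ as $\theta\to0$.
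- We call $f$ *analytic* if, for some $\rho>0$, it extends holomorphically and with bounded derivative to the union of the discs $|z-\theta|<\rho\theta$, $0<\theta\le1$.

The Arrhenius law $(1-\theta)e^{-\theta_c/\theta}$ has both properties for every $\theta_c>0$ (take $\rho=1/2$). So does $\theta^m(1-\theta)$ for $m>1$.

Abel et al. proposed $v_{\rm f}\propto U^{1/4}$ for slow reaction, in agreement with Ref. [3], $U^{3/4}$ for fast reaction, and $U/\ln U$ in the geometrical optics limit. They reported essentially the same power laws for Arrhenius and for Fisher–Kolmogorov–Petrovskii–Piskunov (FKPP) reactions. At fixed $M$, the order $U^{1/4}$ was later proved by Novikov and Ryzhik for FKPP reactions [4] and by Zlatoš for all combustion-type reactions [5]. Xin and Yu obtained the sharp constant in the $U/\ln U$ law for Hamilton–Jacobi models, including the $G$-equation [6].

For Eq. (1) with an FKPP reaction, Tzella and Vanneste derived formal asymptotics for all $Da$ and identified $Da\sim1/\ln Pe$ as a distinguished regime [7]. Their analysis linearizes at $\theta=0$, so it does not apply when $f'(0)=0$. For reactions of the latter kind, simulations show a temporary decrease of $v_{\rm f}$ with $U$. This was discovered by Kagan and Sivashinsky [8], and seen in Eq. (1) with an ignition reaction by Vladimirova et al. [9]. We know of no proof of it for this flow.

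Our first result gives the logarithmic law for Eq. (1) itself, with its constant and its exact range of validity.

**Theorem 1.** *Let $f$ be degenerate, and let $g_*\in(0,\infty)$ be the threshold defined in Sect. III B. Suppose that $Pe\to\infty$, $Da/Pe\to0$ and $\frac12Da\ln Pe\to g\in(0,\infty]$.*

*(i) If $g\ge g_*$, then*
$$v_{\rm f}=(1+o(1))\,\frac{\pi U}{\ln(Pe/Da)}.\tag{2}$$

*(ii) If $g<g_*$, there is $d(g)>0$, depending only on $f$ and $g$, such that*
$$\limsup\frac{v_{\rm f}\ln(Pe/Da)}{\pi U}\le\frac1{1+d(g)}.\tag{3}$$

*(iii) If $f$ is also analytic, one can take $d(g)/(g_*-g)\to\infty$ as $g\uparrow g_*$.*

Since $g$ is inversely proportional to $U$ to leading order, the loss in (iii) outweighs the gain from a faster flow.

**Theorem 2.** *Let $f$ be degenerate and analytic, and put $U_*=\ell\ln M/(2g_*\tau)$. Then $\tau v_{\rm f}(U_*)/\ell\to\pi/(2g_*)$ as $M\to\infty$. For every small enough $s>0$ there is $\vartheta<1$ such that*
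$$v_{\rm f}\big((1+s)U_*\big)\le\vartheta\,v_{\rm f}(U_*)\quad\text{for all large }M.\tag{4}$$
*Given $s$, inequality (4) also holds, with the same $U_*$, for every Lipschitz reaction $0\le\tilde f\le f$ that is uniformly close enough to $f$. This includes the ignition reactions obtained by cutting $f$ off at a low temperature.*

Section II gives bounds for fast reaction. Section III reduces the dynamics at $Da\sim1/\ln Pe$ to a map from one cell to the next. Section IV proves the two theorems, and Sect. V lists what remains open. Two technical lemmas are proved in the Appendices.

## II. Bounds for the front speed

In units of $\ell$ and $\ell/U$, Eq. (1) reads
$$\partial_t\theta=\mathcal L\theta+\gamma f(\theta),\qquad\mathcal L=\varepsilon\Delta-\mathbf u\cdot\nabla,\qquad\mathbf u=(-\sin x\cos y,\ \cos x\sin y),\tag{5}$$
with $\varepsilon=1/Pe$ and $\gamma=Da$. We write
$$\psi=\sin x\sin y,\qquad v=v_{\rm f}/U,\qquad T=\tfrac12\ln(1/\varepsilon),\qquad Q=\ln\big(1/(\varepsilon\gamma)\big).$$
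Let $X_s=(x_s,y_s)$ be the diffusion generated by $\mathcal L$. It follows the flow backwards.

By comparison, $v$ is nondecreasing in $\gamma$ and in $f$. Equation (5) is invariant under the shift by $(\pi,\pi)$ and under reflection in each line $x=k\pi$ or $y=j\pi$. All solutions considered below are even about the lines $y=j\pi$. Unless stated otherwise, the positive constants $c,C$ depend only on $f$.

**Proposition 1.** *There is $\gamma_1\ge1$ such that, for $\gamma\ge\gamma_1$ and $Q\ge C$,*
$$Q-2\ln Q-C\le\pi/v\le Q+C.\tag{6}$$

### A. Upper bound

As in Refs. [1,6], we use only that the horizontal velocity is at most $|\sin x|$. For $0<\alpha\le1$ let $\chi(x)=\int_0^x(\sin^2s+\alpha^2)^{-1/2}ds$. Then $\chi(\pi)=2\ln(1/\alpha)+O(1)$ and $|\sin x|\,\chi'\le1$. Both $\chi'^2$ and $|\chi''|$ are at most $\alpha^{-2}$. Hence, for $\lambda>0$,
$$\mathcal Le^{\pm\lambda\chi}\le\lambda\big[1+\varepsilon(\lambda+1)\alpha^{-2}\big]e^{\pm\lambda\chi}.\tag{7}$$

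Take $\lambda=\gamma Q$ and $\alpha^2=\varepsilon\gamma Q^2$. With $c_1=1+(2+K)/Q$, the function $e^{\lambda(c_1t-\chi(x))}$ is a supersolution of $\partial_t\theta=\mathcal L\theta+\gamma K\theta$ lying above the initial datum. Therefore $v\le\pi c_1/\chi(\pi)$, which gives the first inequality in (6).

We record a second consequence of (7). Start $X$ on $x=0$ and let $\sigma_\pi$ be its exit time from $|x|<\pi$. The choice $\lambda=1$, $\alpha^2=\varepsilon T$ gives $\mathcal L\cosh\chi\le(1+2/T)\cosh\chi$. By optional stopping,
$$\mathbb P\big(\sigma_\pi\le2(1-\kappa)T\big)\le CTe^{-2\kappa T},\qquad0<\kappa<1.\tag{8}$$

### B. Lower bound

We carry a radial subsolution of Aronson–Weinberger type [10] along the flow. Choose $\theta_1$ with $f(\theta_1)>0$, and solve
$$\Theta''+c_0\Theta'+f(\Theta)=0,\qquad\Theta(0)=\theta_1,\quad\Theta'(0)=0.$$
For $c_0=0$ the solution decreases and reaches zero with nonzero slope, by conservation of energy. The same therefore holds for some small $c_0>0$, say at $z=z_1$. Extend $\Theta$ by $\theta_1$ for $z<0$ and by $0$ for $z>z_1$.

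Put $\nu=\sqrt{\varepsilon\gamma}$ and $r_0=c_0\nu/4$. The field $\mathbf u$ is $1$-Lipschitz. Substitution shows that $\Theta\big(\gamma(|X-\Gamma(t)|-r_0)/\nu\big)$ is a subsolution of (5) whenever the path $\Gamma$ satisfies
$$|\dot\Gamma-\mathbf u(\Gamma)|+r_0+z_1\nu/\gamma+\varepsilon/r_0\le c_0\nu.$$
For $\gamma$ larger than some $\gamma_1$, it suffices that $|\dot\Gamma-\mathbf u(\Gamma)|\le c_0\nu/2$.

Let $s=c_0\nu/8$. The streamline through $(k\pi+s,\pi/2)$ reaches $((k+1)\pi-s,\pi/2)$ in time
$$\int_s^{\pi-s}(\sin^2x-\sin^2s)^{-1/2}dx=Q+O(1).$$
Follow it, jump by $2s$ into the next cell, and repeat. Replace each jump by a uniform horizontal displacement during the preceding unit of time. The resulting path has $|\dot\Gamma-\mathbf u(\Gamma)|\le4s=c_0\nu/2$. If it starts well inside the burnt region, then $\theta(t,\Gamma(t))\ge\theta_1$ for all $t$. This gives the second inequality in (6). ∎

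## III. A map from cell to cell

We now assume that $\gamma T\to g<\infty$. Near the separatrices, a particle is displaced randomly across streamlines as it runs along a side of a cell. It then spends a time close to $T$ near a corner, where only the reaction acts. The linear version of this picture is the boundary layer of Childress [11], with the corner delay analysed formally in Refs. [7,12]. We need a nonlinear and rigorous version.

### A. One edge and one corner

An *edge* is a side of a cell, oriented by $\mathbf u$. Each edge $E$ is fed by two edges, one on the boundary of each cell adjacent to $E$. The *gate* of $E$ is the perpendicular to $E$ at distance $r=1/T$ from its downstream end. We label points of the gate near $E$ by $\zeta=\pm|\psi|/(2\sqrt\varepsilon)$, where the sign indicates the side.

Let $G$ be the standard Gaussian density. Let $\Phi_g:[0,1]\to[0,1]$ be the time-$g$ flow of $\dot\theta=f(\theta)$.

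**Lemma 1.** *Let $\varepsilon\to0$, $\gamma T\to g$ and $0<\kappa<1$. Consider any solutions $\theta$ of (5) with values in $[0,1]$, and any times $t\ge3T$. Let $p:\mathbb R\to[0,1]$ be continuous except possibly at $0$. To each $\xi\neq0$ associate the point with $|\psi|=2\sqrt\varepsilon|\xi|$ that lies in the cell on side $\operatorname{sign}\xi$ of $E$, on the gate of the edge feeding $E$.*

*Suppose that $\theta\le p(\xi)+o(1)$ at these points throughout $[t-(1+\kappa)T,\ t-(1-\kappa)T]$, uniformly for bounded $\xi$. Then, at time $t$ on the gate of $E$,*
$$\theta\le\int_{\mathbb R}G(\zeta-\xi)\,\Phi_g(p(\xi))\,d\xi+o(1),\tag{9}$$
*uniformly for bounded $\zeta$. The statement also holds with both inequalities reversed.*

The proof is in Appendix A. For functions on $[0,\infty)$ define
$$Hw(\zeta)=\int_0^\infty G(\zeta+\xi)w(\xi)\,d\xi,\qquad H'w(\zeta)=\int_0^\infty G(\zeta-\xi)w(\xi)\,d\xi,\qquad N=H+H'.$$
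Then $H\le H'$ on nonnegative functions, and $N1=1$. The function $h=H1$ is the Gaussian tail, so $h\le1/2$.

By symmetry, all vertical edges on $x=k\pi$ carry the same values of $\theta$. Let $V_k^+$ and $V_k^-$ denote bounds on the right and left halves of their gate. Let $L_k$ and $R_k$ denote bounds on the gates of the horizontal edges that feed them from the left and from the right. With $\Phi=\Phi_g$, Lemma 1 propagates upper or lower bounds by the rules
$$\begin{aligned}V_k^+&=H\Phi(L_k)+H'\Phi(R_k),&\qquad L_{k+1}&=N\Phi(V_k^+),\\V_k^-&=H'\Phi(L_k)+H\Phi(R_k),&R_{k-1}&=N\Phi(V_k^-).\end{aligned}\tag{10}$$
An upper bound valid for $t\le t_1$ yields one valid for $t\le t_1+(1-\kappa)T$. A lower bound valid for $t\ge t_1$ yields one valid for $t\ge t_1+(1+\kappa)T$.

### B. The threshold

At the tip of the front nothing arrives from the right. Setting $R_k=0$ in (10) gives $V^+_{k+1}=S_gV^+_k$, where
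$$S_gq=H\,\Phi_g\big(N\Phi_g(q)\big).\tag{11}$$
This map is order preserving in $q$ and in $g$, and $0\le S_gq\le h$. Let $\mathcal X$ be the Banach space of continuous functions with finite norm $\|q\|=\sup|q|/h$.

**Lemma 2.** *Let $f$ be degenerate. The following hold uniformly for bounded $g,g'$.*

*(a) $\|S_gq-S_{g'}q'\|\le C(\sup|q-q'|+|g-g'|)$, and the functions $S_gq$ with $0\le q\le h$ form a precompact subset of $\mathcal X$.*

*(b) If $q-q'$ is nonnegative and nonincreasing, so is $w=S_gq-S_gq'$, and $c\,w(0)h\le w\le Cw(0)h$.*

*(c) If $\eta>0$, $\eta h\le q\le h$ and $g'>g$, then $S_{g'}q\ge S_gq+c_\eta(g'-g)h$ with $c_\eta>0$.*

*(d) There is $\eta_0>0$ such that $\sup q\le\eta_0$ implies $\sup S_gq\le\frac23\sup q$.*

*Proof.* The difference quotients of $\Phi_g$ lie between $e^{-Kg}$ and $e^{Kg}$, which gives the estimate in (a). For $q\le h$, the functions $\Phi N\Phi q$ are uniformly Lipschitz and bounded by $CNh$. They are therefore precompact in the supremum norm, and $H$ maps $L^\infty$ boundedly into $\mathcal X$.

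For $w\ge0$ we use four elementary facts.

- $Hw$ is nonincreasing.
- $Nw$ is nonincreasing if $w$ is. It suffices to check this on indicators of intervals $[0,s]$.
- $Nw(\zeta)\ge e^{-\zeta^2/2}Nw(0)$.
- $H\mathbf 1_{[0,1]}\ge h/3$, because $G(s+1)\le e^{-1/2}G(s)$ for $s\ge0$.

In (b), the function $\Phi N\Phi q-\Phi N\Phi q'$ is within constant factors of $N(q-q')$. It is thus at most $CN(q-q')(0)$ everywhere, and at least $cN(q-q')(0)$ on $[0,1]$. Applying $H$ proves (b).

In (c), for $\zeta\in[0,1]$ and $s\in[g,g']$, the values $\Phi_s(N\Phi_gq)$ stay in a compact subset of $(0,1)$. There $f$ is bounded below. Integrate in $s$ and apply $H$.

Finally, (d) follows from $h\le1/2$ and $\Phi_g(\theta)/\theta\to1$ as $\theta\to0$. ∎

We define
$$g_*=\inf\{g\ge0:\ S_g\text{ has a nonzero fixed point}\}.$$
The iterates $S_g^nh$ decrease to a fixed point, which lies above every $q$ with $q\le S_gq$. A nonzero subsolution therefore forces $g\ge g_*$.

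Since $\sup S_gq\le\frac12e^{2Kg}\sup q$, we have $g_*\ge\ln2/(2K)$. For large $g$ we have $\Phi_g(Nh/6)\ge1/2$ on $[0,1]$. Then $h/6$ is a subsolution, and so $g_*<\infty$.

From now on the constants in Lemma 2 refer to $g\le g_*+1$. By (d), nonzero fixed points exceed $\eta_0$ at $\zeta=0$. Letting $g\downarrow g_*$ and using (a), we find that $S_{g_*}$ itself has a nonzero fixed point.

For $0<\delta\le g_*$ the iterates $S_{g_*-\delta}^nh$ tend to zero. Let $n(\delta)$ be the first $n$ for which their supremum is at most $\eta_0$. By (b) with $q'=0$, there is $\eta>0$, depending only on $f$, such that
$$S_{g_*-\delta}^nh\ge\eta h\qquad\text{for }n<n(\delta).\tag{12}$$

**Lemma 3.** *If $f$ is degenerate and analytic, then $\delta\,n(\delta)\to0$ as $\delta\to0$.*

This is the only place where analyticity enters. The proof is in Appendix B.

## IV. Front speed on the two sides of the threshold

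### A. Locked regime

Let $\gamma T\to g_*$, write $S=S_{g_*}$, and let $q$ be a nonzero fixed point of $S$. We show that for every $n\ge1$,
$$\liminf\frac{2Tv}{\pi}\ge\frac n{n+2}.\tag{13}$$

By Lemma 2(b), $q\ge ch$. By Lemma 2(a), we can truncate $q$ to a continuous function $0\le p\le q$, supported in some interval $[0,\zeta_0]$, such that $p(0)>0$ and
$$S^np+S^{n+2}p\ge\tfrac32q.\tag{14}$$

Suppose that $p$ is a lower bound for $V_k^+$ at all times $t\ge t_1$, where $t_1\ge3T$. We apply (10), using the lower bound $0$ where no other is available.

1. After $2n-1$ steps, $L_{k+n}\ge N\Phi S^{n-1}p$.
2. After $2n+2$ steps, $V^-_{k+n+1}\ge S^{n+1}p$, because $H'\ge H$.
3. After $2n+3$ steps, $R_{k+n}\ge N\Phi S^{n+1}p$.
4. After $2n+4$ steps, the first and third bounds give $V^+_{k+n}\ge S^np+S^{n+2}p$.

On $[0,\zeta_0]$ the margin in (14) absorbs the $o(1)$ errors. Lemma 1 holds along arbitrary sequences of solutions and times, so the smallness required of $\varepsilon$ does not depend on $k$ or $t_1$. Thus, for small $\varepsilon$, the function $p$ is a lower bound for $V^+_{k+n}$ at all times $t\ge t_1+(2n+4)(1+\kappa)T$. This can be iterated indefinitely.

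To start the iteration, note that $\theta\ge\mathbb P(x_t<0)\ge1/2\ge p$ on $x\le0$, by reflection symmetry. Letting $\kappa\to0$ proves (13).

*Proof of Theorem 1(i).* Along subsequences with $\gamma\ge\gamma_1$, use Proposition 1. Otherwise $Q\sim2T$. Monotonicity in $\gamma$ then bounds $v$ above by its value at $\gamma_1$, and below by its value at $\min(\gamma,g_*/T)$. Apply (6) and (13), and let $n\to\infty$. ∎

### B. Unlocked regime

Let $\gamma T\to g=g_*-\delta$ with $0<\delta<g_*$. For a large constant $\Lambda_0$, depending only on $f$, put
$$\Lambda=\Lambda_0+\ln\frac{g_*}\delta,\qquad\beta=e^{-5\Lambda/2},\qquad m=n(\delta/2)+\lceil7\Lambda\rceil+1,\qquad d=\frac1{8m+10}.\tag{15}$$
In particular $\Lambda d\le1/10$. Define
$$B_k(t)=\exp\Big(\Lambda\Big[\frac t{2T}-(1+d)k\Big]\Big).$$

We claim that for small $\varepsilon$, after shifting the initial step to the left by a suitable multiple $x_0$ of $2\pi$, one has $\theta\le B_k(t)$ on $x\ge k\pi$ for all $k$ and $t$. This gives $v\le\pi/(2T(1+d))$, which is Theorem 1(ii). Part (iii) then follows from (15) and Lemma 3. Suppose that the claim fails along a sequence $\varepsilon\to0$.

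**Step 1: the first contact.** For any $\lambda$ we have the crude bound $\theta\le e^{C't-\lambda(x+x_0)}$, with $C'=C'(\lambda,\varepsilon,\gamma)$. Take $\lambda\pi>2\Lambda$. On a bounded time interval, $\theta$ can then reach $B_k$ on the line $x=k\pi$ for only finitely many $k$. For large $x_0$ it cannot do so before time $T^2$.

Since $\Lambda>2\gamma TK$, each $B_k$ is a supersolution of $\partial_t\theta=\mathcal L\theta+\gamma K\theta$. A bound on the line $x=k\pi$ therefore extends to $x\ge k\pi$. So there is a first contact on one of these lines, at a time $t_0\ge T^2$ and with $k\ge1$. Translating it to $k=0$ and $t=0$, we obtain
$$\theta\le b\,B_k(t)\quad(x\ge k\pi,\ -t_0\le t\le0),\qquad\theta(0,0,y_0)=b\in(0,1].\tag{16}$$
At the initial time $-t_0$, the strip $|x|<\pi$ is unburnt.

**Step 2: $b$ cannot be very small.** Choose $\eta_1>0$ such that $f(\theta)\le\theta/(20g_*)$ on $[0,\eta_1]$. Suppose that $b\le\eta_1e^{-2\Lambda}$ along a subsequence. Then $\theta\le\eta_1$ in the strip.

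Start $X$ at $(0,y_0)$. By reflection, its exit side is uniformly distributed and independent of $\sigma_\pi$. The Feynman–Kac formula and (16) give
$$1\le\cosh\big(\Lambda(1+d)\big)\ \mathbb E\exp\Big[-\Big(\frac\Lambda{2T}-\frac\gamma{20g_*}\Big)\sigma_\pi\Big].$$
By (8), the right side is at most $\frac12(e^{1/10}+e^{-2\Lambda})e^{1/10}+o(1)$, which is less than $1$. Hence $b>\eta_1e^{-2\Lambda}$ for small $\varepsilon$.

**Step 3: the gates feeding $x=0$ are nearly unburnt.** For $k\le j$, say that a bound for $L_k$ or $R_k$ holds *with lead $j$* if it holds, up to $o(1)$, for all $t\le2(1-d)T(k-j)$. We use (10) with $\kappa=d$. During the first $3T$ units of time Lemma 1 does not apply. There, however, (16) already gives $\theta=o(1)$ in the finitely many cells involved.

If $L_k\le p$ and $R_k\le\beta'$ with lead $j$, where $\beta'$ is a constant, two steps of (10) give
$$\begin{aligned}L_{k+1}&\le N\Phi H\Phi p+C\beta'&&\text{with lead }j,\\R_{k-1}&\le C\max(\sup p,\beta')&&\text{with lead }j-2.\end{aligned}\tag{17}$$

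Suppose that $R_k\le\beta'$ holds with a fixed lead on a range of consecutive $k$, where $\beta'=C\beta$. Iterate the first line of (17) from $p_0=1$, capping the bounds at $1$. The functions $q_i=H\Phi p_i$ satisfy
$$q_0=h,\qquad q_{i+1}\le S_gq_i+C\beta'h.$$
For large $\Lambda_0$ we have $C\beta'\le\min(c_\eta\delta/2,\ \eta_0/3)$. Lemma 2(c) and (12) then give, by induction,
$$q_i\le S^i_{g_*-\delta/2}h\qquad\text{for }i\le n(\delta/2).$$
From there on $\sup q_i\le\eta_0$, and Lemma 2(d) gives $\sup q_{i+1}\le\frac23\sup q_i+C\beta'$. Since $(2/3)^{7\Lambda}\le\beta$, it follows that $\sup p_i\le C\beta$ for all $i\ge m$.

We apply this observation twice. For $-2m\le k\le4$, (16) bounds both $L_k$ and $R_k$ with lead $4$ by
$$\exp\big(\Lambda[-3+5d-2dk]\big)\le\beta.$$
We deduce in turn:

1. $R_k\le C\beta$ with lead $2$, for $-2m\le k\le2$;
2. $L_k\le C\beta$ with lead $2$, for $-m\le k\le2$;
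3. $R_k\le C\beta$ with lead $0$, for $-m\le k\le0$;
4. $L_0\le C\beta$ with lead $0$.

Hence $\theta\le C\beta+o(1)$ on both gates feeding $x=0$, for bounded $\zeta$ and all $t\le0$. The constant $C$ does not depend on $\delta$ or $\Lambda_0$.

**Step 4: from the gates to the contact point.** Start $X$ at $(0,y_0)$. Let $\sigma$ be the first time at which $|x_s|=r$, or $8T$ if that is earlier.

We have $\mathcal L\cos y=\cos x\sin^2y-\varepsilon\cos y$, and $|\mathbf u|^2\le r^2+\cos x\sin^2y$ for $|x|\le r$. Dynkin's formula therefore gives $\mathbb E\int_0^\sigma|\mathbf u|^2ds\le C$. The process $e^{2\varepsilon s}\psi(X_s)$ is a martingale starting at $0$, with quadratic variation $2\varepsilon\int e^{4\varepsilon s}|\mathbf u|^2ds$. By Doob's inequality, $|\psi(X_s)|\le2\zeta_0\sqrt\varepsilon$ up to time $\sigma$, except with probability $C/\zeta_0^2$.

On this event, $\cos y$ stays close to $+1$ or to $-1$ during the last crossing from $|x|=r/2$ to $|x|=r$. In the second case the drift $\sin x\cos y$ opposes the crossing. The noise would then have to supply a displacement $r/2$ within time $8T$, which has probability $o(1)$. In the first case $X_\sigma$ lies on a gate feeding $x=0$, with $|\zeta|\le\zeta_0$, and Step 3 applies.

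If instead $\sigma=8T$, then (16) gives $\theta(-8T,X_\sigma)\le e^{\Lambda(d-3)}\le\beta$. Altogether,
$$b\le e^{8\gamma TK}\,\mathbb E\,\theta(-\sigma,X_\sigma)\le C\beta+C\zeta_0^{-2}+o(1).$$
Let $\varepsilon\to0$ and then $\zeta_0\to\infty$. Together with Step 2, this gives $\eta_1e^{-2\Lambda}\le Ce^{-5\Lambda/2}$, which is false for large $\Lambda_0$. The claim follows, and Theorem 1 is proved. ∎

### C. Reversal

*Proof of Theorem 2.* At $U=(1+s)U_*$ with $s\ge0$, we have $Da=2g_*/((1+s)\ln M)$ and $Pe=M/Da$. As $M\to\infty$, therefore, $g=g_*/(1+s)$ and $Q\sim\ln M$. Theorem 1(i) gives the limit of $\tau v_{\rm f}(U_*)/\ell$. For $s>0$, Theorem 1(ii) gives
$$\limsup_{M\to\infty}\frac{v_{\rm f}((1+s)U_*)}{v_{\rm f}(U_*)}\le\frac{1+s}{1+d\big(g_*/(1+s)\big)}.\tag{18}$$
By Theorem 1(iii), $d(g_*/(1+s))/s\to\infty$ as $s\to0$. The right side of (18) is thus less than $1$ for all small $s$.

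Fix such an $s$, and choose $n$ so large that $(n+2)/n$ times the right side of (18) is still less than $1$. Replacing $f$ by $\tilde f\le f$ cannot increase the speed at $(1+s)U_*$. By Gronwall's inequality, it changes the left side of (14) by at most $C_n\sup|f-\tilde f|$ in the norm of $\mathcal X$. If this is small, the margin in (14) survives. Lemma 1 holds for every Lipschitz reaction, so (13) holds for $\tilde f$ at $U_*$. This proves (4) for $\tilde f$. ∎

## V. Conclusions

For Arrhenius fronts at large Péclet number, the law $v_{\rm f}\sim\pi U/\ln(Pe/Da)$ holds from $Da\ll Pe$ down to $Da=2g_*/\ln Pe$, and no further. Its range contains the fast reaction regime $1\ll Da\ll Pe$. There the power $U^{3/4}$ of Ref. [1] is not the asymptotic law, in agreement with the formal FKPP analysis of Ref. [7]. The range also extends well below the condition $Da\gg1$ usually required for geometrical optics [9].

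At the end of this range the speed is asymptotic to $\pi\ell/(2g_*\tau)$, independently of the molecular diffusivity. A slightly stronger flow reduces it by a fraction that does not vanish as the cells grow.

We have not determined the limiting speed for $g<g_*$, only the bound (3). The proofs give no numerical value for how large $M$ must be. They also do not establish the reversal for high ignition temperatures, or for the moderate cell sizes simulated in Ref. [9].

## Appendix A: Proof of Lemma 1

It suffices to start $X$ on the gate of $E$ at labels converging to some $\zeta$. Near any corner there are Cartesian coordinates $(a,b)$ in which $|\psi|=|\sin a\sin b|$ and the drift of $X$ is $(-\sin a\cos b,\ \cos a\sin b)$. Recall that $r=1/T$ and $\sqrt\varepsilon=e^{-T}$.

*The edge.* Put the origin at the downstream end of $E$, so that $b=r$ and $a=O(\sqrt\varepsilon/r)$ initially. The deterministic orbit on $a=0$ reaches $b=\pi-r$ at time $t_r=2\ln\cot(r/2)=O(\ln T)$.

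By Gronwall's inequality, with probability tending to one, $X$ stays within $\sqrt\varepsilon\,T^C$ of this orbit until time $t_r+1$. Hence it reaches $b=\pi-r$ at a time $\sigma_1=t_r+o(1)$. The martingale $e^{2\varepsilon s}\psi(X_s)/(2\sqrt\varepsilon)$ has quadratic variation
$$\tfrac12\int_0^{\sigma_1}e^{4\varepsilon s}|\mathbf u(X_s)|^2ds\ \longrightarrow\ \tfrac12\int_0^\pi\sin b\,db=1$$
in probability. Representing it as a time-changed Brownian motion, we see that the signed label $\zeta_1$ of $X_{\sigma_1}$ converges in law to a Gaussian variable with mean $\zeta$ and variance $1$.

*The corner.* We may assume that $1/Z\le|\zeta_1|\le Z$ for a large fixed $Z$, since the limiting probability of the complement tends to zero as $Z\to\infty$. Put the origin at the upstream corner and restart the clock. Then $a=r$ and $b=b_0\sim2\sqrt\varepsilon|\zeta_1|/r$. Stop when $b=r$, or $a=2r$, or $\min(a,b)=\sqrt\varepsilon/(Zr)$, or $s=2T$.

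Itô's formula gives
$$d\ln\tan\frac a2=-\Big(\cos b+\frac{\varepsilon\cos a}{\sin^2a}\Big)ds+\frac{\sqrt{2\varepsilon}}{\sin a}\,dW_1,$$
$$d\ln\tan\frac b2=\Big(\cos a-\frac{\varepsilon\cos b}{\sin^2b}\Big)ds+\frac{\sqrt{2\varepsilon}}{\sin b}\,dW_2.$$
Before stopping, the drifts are $\mp1+O(Z^2r^2)$. The quadratic variations are $O(Z^2r^2T)=o(1)$. Thus, uniformly and in probability,
$$a=(1+o(1))\,re^{-s},\qquad b=(1+o(1))\,b_0e^s.$$
As long as $b\le r$, these formulas exclude the other three stopping conditions. So the particle reaches $b=r$, which is the feeding gate, after a time $\ln(r/b_0)+o(1)=T+o(T)$. It stays in the same cell, and its label changes by $o(1)$. Call the total elapsed time $\sigma$, and truncate both $\sigma_1$ and $\sigma$ at $2T$.

*The reaction.* The process $Y_s=\theta(t-s,X_s)$ satisfies $dY=-\gamma f(Y)\,ds+d\mathcal M$, where $\mathcal M$ is a martingale. Since $\gamma\,\mathbb E\sigma_1\to0$, we have $Y_0=\mathbb EY_{\sigma_1}+o(1)$.

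For $s\ge\sigma_1$ let $z_s=\Phi_{\gamma(\sigma_1+T-s)}(p(\zeta_1))$, using the flow for negative times when necessary. Then
$$d(Y-z)=-\gamma\mu_s(Y-z)\,ds+d\mathcal M,\qquad|\mu_s|\le K.$$
An integrating factor and optional stopping give
$$\mathbb E(Y_{\sigma_1}-z_{\sigma_1})\le e^{2\gamma TK}\,\mathbb E(Y_\sigma-z_\sigma)^+.$$
Now $z_\sigma-p(\zeta_1)\to0$ in probability, because $(\sigma-\sigma_1)/T\to1$. The hypothesis and the continuity of $p$ away from $0$ give $(Y_\sigma-p(\zeta_1))^+\to0$ in probability. All these variables are bounded. Hence $Y_0\le\mathbb E\,\Phi_g(p(\zeta_1))+o(1)$, which is (9). Using negative parts proves the reverse inequality. ∎

## Appendix B: Proof of Lemma 3

We show that a passage time of order $1/\delta$ produces infinitely many ordered fixed points at $g_*$. We then exclude this by an argument known in the theory of analytic monotone systems [13], which we give in full.

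*Ordered fixed points.* Let $q_n=S^n_{g_*-\delta}h$ and $w_n=q_n-q_{n+1}$. The function $w_0=H(1-\Phi N\Phi h)$ is nonincreasing. Lemma 2(b) therefore gives $0\le w_n\le Cw_n(0)h$ for $n\ge1$. For $1\le n<n(\delta)$, Lemma 2(c) and (12) imply
$$S_{g_*-\delta/2}\,q_n\ge q_n+\big(c_\eta\delta/2-Cw_n(0)\big)h.$$
There is no nonzero subsolution below $g_*$, so $w_n(0)\ge c\delta$ for these $n$.

Suppose that $\delta n(\delta)\ge a>0$ along a sequence $\delta\to0$. Since $\sum_nw_n(0)\le1/2$, for each fixed $i\ge1$ and small $\delta$ there is an index $n_i$ with
$$a4^{-i}\le\delta n_i\le2a4^{-i},\qquad w_{n_i}(0)\le C4^i\delta/a.$$
By Lemma 2(a) and a diagonal argument, each $q_{n_i}$ converges along a subsequence to a fixed point $q^{(i)}\ge\eta h$ of $S=S_{g_*}$. These limits increase with $i$. They are distinct, because $w_n(0)\ge c\delta$ gives $q^{(i+1)}(0)-q^{(i)}(0)\ge ca4^{-i}/2$. By compactness they converge in $\mathcal X$ to a fixed point $q^\infty$.

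*Analyticity.* Let $K'$ bound $|f'|$ on the complex domain of Sect. I. Suppose that $|z-\theta|<\rho e^{-K'g_*}\theta$. Since $\Phi_s(\theta)\ge\theta$, Gronwall's inequality shows that the complex orbit of $z$ stays in that domain up to time $g_*$. Thus $\Phi=\Phi_{g_*}$ is holomorphic there, and it amplifies relative errors by a factor of at most $e^{K'g_*}$. The operator $N$ does not amplify relative errors.

If $\eta h\le q\le h$, a small complex perturbation in $\mathcal X$ is a small relative perturbation of $q$. Hence $S$ extends to a bounded holomorphic map on a complex ball around $q$. Its derivative is
$$A_qw=H\big(\Phi'(N\Phi q)\,N(\Phi'(q)w)\big).$$
This operator is compact, by the argument of Lemma 2(a). If $w\ge0$ and $w\ne0$, then $A_qw\ge c_wh$ for some $c_w>0$.

*The contradiction.* Let $\mathcal Z$ be the set of fixed points $q\ge\eta h$ with two properties:

- $q$ is not isolated among fixed points;
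- $A_q\varphi=\varphi$ for some $\varphi\ge0$ with $\|\varphi\|=1$.

The normalized differences $q^\infty-q^{(i)}$ satisfy the last equation for $q=q^\infty$ up to $o(1)$. Compactness of $A_{q^\infty}$ then shows that $q^\infty\in\mathcal Z$. The same compactness and the continuity of $q\mapsto A_q$ show that $\mathcal Z$ is closed, and hence compact. Choose $\bar q\in\mathcal Z$ maximizing $q(0)$. Write $A=A_{\bar q}$, and let $\varphi\ge ch$ be the associated eigenvector.

The kernel of $I-A$ is spanned by $\varphi$. Indeed, suppose that $Aw=w$ and that $w$ is positive somewhere. Take the largest $s$ with $\varphi-sw\ge0$. Unless this function vanishes, it is bounded below by a positive multiple of $h$, which contradicts the choice of $s$.

By the Fredholm alternative, the range of $I-A$ has codimension one. Let $P$ be a projection onto it, and let $\lambda$ be a bounded linear functional with $\lambda(\varphi)=1$. The map $q\mapsto(P(q-Sq),\ \lambda(q-\bar q))$ has an invertible derivative at $\bar q$. Near $\bar q$, the solutions of $P(q-Sq)=0$ therefore form an analytic curve $q_s$ with $q_0=\bar q$ and $\partial_sq_s|_{s=0}=\varphi$.

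The remaining component of $q_s-Sq_s$ is a scalar analytic function of $s$. Its zeros accumulate at $0$, since $\bar q$ is not isolated, so it vanishes identically. Every $q_s$ is thus a fixed point. For small $s$, the vector $\partial_sq_s\ge ch/2$ is an eigenvector of $A_{q_s}$ with eigenvalue $1$. For small $s>0$ it follows that $q_s\in\mathcal Z$ and $q_s(0)>\bar q(0)$, a contradiction. ∎
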